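# Optimal recovery by plug-in likelihood ratios in the general Gaussian mixture model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limits of clustering $n$ points drawn from $k$ Gaussian laws on $\mathbb R^d$ with unknown means and unknown, unequal covariance matrices. We allow every dimension $d=o(n)$ and place no restriction on the condition numbers. Let $C_{ab}$ be the Chernoff information between clusters $a$ and $b$, of sizes $n_a$ and $n_b$, and put
$$\Gamma=\min_{a\ne b}\frac{C_{ab}^2}{C_{ab}+\frac{d^2}{16}\left(\frac1{n_a}+\frac1{n_b}\right)}.$$
The minimax proportion of misclassified points is $e^{-(1+o(1))\Gamma}$, and exact recovery has a sharp minimax threshold at $\Gamma=\log n$. In particular, the threshold for known parameters can be attained without knowing them if and only if $d^2=o(n\log n)$.

## 1. Introduction

Cluster analysis seeks to divide a sample into groups of observations with a common distribution. Its standard model is the Gaussian mixture, in which each group has its own mean and covariance matrix. Groups can then be told apart by location, by shape, or by both.

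A clustering method is *weakly consistent* if it mislabels a vanishing fraction of the points. It is *strongly consistent*, or achieves exact recovery, if it mislabels none with probability tending to one. When the laws of the clusters are known, both properties are governed by their smallest pairwise Chernoff information $C$. The best error proportion is $e^{-(1+o(1))C}$, and exact recovery becomes possible at $C=\log n$. Dreveton et al. (2024) give the lower bound for general mixtures, and Abbe and Sandon (2015) give the analogous threshold for networks.

With unknown parameters, the spherical case is well understood. Lu and Zhou (2016) obtained the optimal exponent in moderate dimension, and Giraud and Verzelen (2019) identified the order of the signal-to-noise ratio in high dimension. For two symmetric clusters, Ndaoud (2022) found the sharp threshold
$$C=\frac{\log n}{2}\Bigl(1+\sqrt{1+\tfrac{2d}{n\log n}}\Bigr).\tag{1.1}$$
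Chen and Yang (2021) treated several spherical clusters, and Kaddouri and Ndaoud (2026) treated Markov dependent labels.

Less is known when the covariances must be estimated. For two clusters with a common covariance, Davis, Díaz and Wang (2021) reach the known-parameter threshold if $n\gg d\log n$. Chen and Zhang (2024) obtain optimal exponents under bounded condition numbers, with $d=O(\sqrt n)$ for a common covariance and $d=O(1)$ for unequal ones. Huang and Gu (2025) allow high dimension, with an exponent that uses the covariances only through their projections on the span of the means. Bakshi et al. (2020) cluster arbitrary well-separated Gaussians from polynomially many samples, without sharp constants. To our knowledge, the exact recovery threshold of the general model has remained open in growing dimension.

We find this threshold, and the optimal error exponent, for every $d=o(n)$. The clusters may have equal means or nearly singular covariances. The range includes $\sqrt n\ll d\ll n$, where even a single Gaussian cannot be learned in total variation (Ashtiani et al., 2020).

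Our starting point is the analysis of the Stochastic Block Model by Cerqueira and Leonardi (2023). They first exclude distant assignments by uniform concentration. For an assignment at distance $m$, they split the plug-in log-likelihood ratio into the true ratio and an estimation error. A Chernoff bound with a free exponent is then summed over all such assignments. In their model the estimation error is negligible. Here its variance can be much larger than the Chernoff information, so we keep it inside the Chernoff bound. A new inequality for Gaussian Chernoff curves (Lemma 2.1) then shows how to choose the exponents and the cut-off.

Several other ingredients are borrowed. Estimation by pairwise tests is due to Le Cam (1973) and Birgé (2006). Corrections of order $d^2/n$ are classical in supervised quadratic discrimination (Raudys and Young, 2004), as are bias corrections of plug-in log-densities (Moran and Murphy, 1979). Our two-sample statistic is a split-sample variant of that of Li and Chen (2012). The reduction of the lower bound to single labels follows Zhang and Zhou (2016).

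Section 2 defines the model and Section 3 states the results. Section 4 contains their proofs, and Section 5 discusses what remains open. The appendices hold the concentration inequalities and auxiliary results.

## 2. Clustering in Gaussian mixture models

Fix $k\ge2$ and $\alpha\in(0,1/k)$. For $z\in[k]^n$, let $n_a(z)$ be the number of indices with label $a$, and let
$$\mathcal F(n,\alpha)=\{z\in[k]^n: n_a(z)\ge\alpha n\text{ for all }a\}.$$
We observe independent $X_i\sim P_{z_i}$, where $z\in\mathcal F(n,\alpha)$ and $\mathbf P=(P_1,\dots,P_k)$ consists of nondegenerate Gaussian laws on $\mathbb R^d$. Both $z$ and $\mathbf P$ are unknown. The loss is
$$L(\hat z,z)=\min_\sigma\#\{i:\hat z_i\ne\sigma(z_i)\},$$
where $\sigma$ ranges over the permutations of $[k]$.

For $P=N(\mu_P,\Sigma_P)$ and $Q=N(\mu_Q,\Sigma_Q)$ with densities $p$ and $q$, define
$$C_t(P,Q)=-\log\int p^{1-t}q^t,\qquad C(P,Q)=\max_{t\in[0,1]}C_t(P,Q).$$
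If $e^{x_1}\le\dots\le e^{x_d}$ are the eigenvalues of $\Sigma_P^{-1}\Sigma_Q$, Gaussian integration gives
$$C_t(P,Q)=\sum_{j}\varphi(x_j,t)+M(t),\tag{2.1}$$
where
$$\varphi(x,t)=\tfrac12\bigl[\log(1-t+te^{-x})+tx\bigr],$$
$$M(t)=\tfrac{t(1-t)}2(\mu_P-\mu_Q)^\top\bigl((1-t)\Sigma_Q+t\Sigma_P\bigr)^{-1}(\mu_P-\mu_Q).$$

Write $C_{ab}=C(P_a,P_b)$ and define
$$V_{ab}=\frac{d^2}{16}\Bigl(\frac1{n_a(z)}+\frac1{n_b(z)}\Bigr),\qquad \Gamma(z,\mathbf P)=\min_{a\ne b}\frac{C_{ab}^2}{C_{ab}+V_{ab}}.$$
Our parameter space is
$$\Theta_n(\Gamma)=\{(z,\mathbf P): z\in\mathcal F(n,\alpha),\ \Gamma(z,\mathbf P)\ge\Gamma\}.$$

Given $N$ observations from $P$, let $\hat P=N(\hat\mu,\hat\Sigma)$, where $\hat\mu$ is the sample mean and
$$\hat\Sigma=\frac1{N-d-2}\sum_i(X_i-\hat\mu)(X_i-\hat\mu)^\top.$$
This normalization makes $\hat\Sigma^{-1}$ unbiased. The law of $\mathrm{KL}(P\|\hat P)$ depends only on $N$ and $d$, and we denote its median by $\bar D_N$. For independent samples of sizes $N_P$ and $N_Q$ from $P$ and $Q$, the *plug-in log-likelihood ratio* is
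$$\hat\ell=\log(\hat q/\hat p)+\bar D_{N_Q}-\bar D_{N_P}.\tag{2.2}$$

Our estimator compares assignments two at a time, using $\hat\ell$ when they are close. Its analysis needs a lower bound on the whole curve $t\mapsto C_t$ in terms of its maximum. Let $\mathcal K$ be the convex cone of functions
$$F(t)=\int_{(0,1)}\Bigl(\frac yt+\frac{1-y}{1-t}\Bigr)^{-1}\nu(dy),\qquad 0<t<1,$$
where $\nu$ is a finite measure. For $u\in(0,1)$ put
$$\Psi_u(t)=\Bigl(\frac{u^2}t+\frac{(1-u)^2}{1-t}\Bigr)^{-1}.$$

**Lemma 2.1.**

(i) *The functions $t(1-t)$, $\varphi(x,\cdot)$ and $M$ belong to $\mathcal K$.*

(ii) *A nonzero $F\in\mathcal K$ attains its maximum at some $u\in(0,1)$, and $F\ge F(u)\Psi_u$.*

(iii) *If $\kappa\in(0,1]$, $t=\kappa u$ and $s=\kappa(1-u)$, then*
$$\frac{\Psi_u(t)}t+\frac{\Psi_u(1-s)}s\ge\frac{2-\kappa}{u(1-u)}.$$

The proof is in Appendix C.

## 3. Weak and strong consistency

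Define the minimax risk
$$\mathcal R_n(\Gamma)=\inf_{\hat z}\sup_{\Theta_n(\Gamma)}\frac{\mathbb E\,L(\hat z,z)}n.$$
The first theorem characterizes weak consistency and gives the optimal rate.

**Theorem 3.1.** *Let $d=o(n)$. If $\Gamma_n\to\infty$ and $\Gamma_n=o(n)$, then*
$$\mathcal R_n(\Gamma_n)=\exp\bigl(-(1+o(1))\Gamma_n\bigr).$$
*If $\Gamma_n$ is bounded, then $\liminf_n\mathcal R_n(\Gamma_n)>0$.*

The second theorem locates the threshold for strong consistency.

**Theorem 3.2.** *Let $d=o(n)$. There is an estimator $\hat z$, depending only on $n,d,k,\alpha$ and the data, such that for every $\epsilon>0$*
$$\inf_{\Theta_n((1+\epsilon)\log n)}\mathbb P\bigl(L(\hat z,z)=0\bigr)\to1.$$
*For every estimator $\hat z$ and every $\epsilon\in(0,1)$,*
$$\inf_{\Theta_n((1-\epsilon)\log n)}\mathbb P\bigl(L(\hat z,z)=0\bigr)\to0.$$

**Remark 3.3.** For diverging $\Gamma_n$, the lower bounds are proved with $n_a(z)/n\to\pi_a$, where $\pi$ is any prescribed probability vector with $\min_a\pi_a>\alpha$. The dependence of $\Gamma$ on the cluster sizes is therefore sharp.

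**Remark 3.4.** For clusters of asymptotically equal size, the threshold for $\min_{a\ne b}C_{ab}$ is
$$C^*=\frac{\log n}2\Bigl(1+\sqrt{1+\tfrac{k\,d^2}{2n\log n}}\Bigr).$$
For $k=2$, this is (1.1) with $d$ replaced by $d^2/2$, the asymptotic number of parameters of one cluster. We have $C^*\sim\log n$ exactly when $d^2=o(n\log n)$. If $d^2\gg n\log n$, then $C^*\sim d\sqrt{k\log n/(8n)}$.

Some restriction on the dimension is necessary, in contrast with the spherical case.

**Proposition 3.5.** *If $d\ge\alpha n+3$, then $\liminf_n\mathcal R_n(\Gamma_n)>0$ for every sequence $\Gamma_n$.*

## 4. Proofs of main results

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. The positive constants $c$ and $K$ may change from line to line, but never depend on $n$, $d$ or the Gaussian laws. Except in the proof of Proposition 3.5, we assume that $d=o(n)$ and that $n$ is large.

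The upper bounds use two tests, constructed in Appendices A and B. Each is based on independent samples from Gaussian laws $P$ and $Q$, of sizes $N_P,N_Q\in[\beta n,n]$, where $\beta>0$ is fixed. We put
$$V=\frac{d^2}{16}\Bigl(\frac1{N_P}+\frac1{N_Q}\Bigr).$$

**Proposition 4.1.** *For every $\Lambda>0$ there are a constant $K_0$ and a test of $P=Q$ against $C(P,Q)\ge K_0(1+d/\sqrt n)$ whose two error probabilities are at most $e^{-\Lambda n}$.*

**Proposition 4.2.** *Let $\gamma\in(0,1)$ and $\Gamma_n\to\infty$. There are $c=c(\beta,\gamma)>0$ and a rule that computes from the samples a function $f$ and numbers $t,s>0$ with the following property. Whenever $C(P,Q)^2/(C(P,Q)+V)\ge\Gamma_n$, with probability at least $1-e^{-cn}$,*
$$\int e^{tf}\,dP\le e^{-(1-\gamma)\Gamma_n}\quad\text{and}\quad\int e^{-sf}\,dQ\le e^{-(1-\gamma)\Gamma_n}.\tag{4.1}$$

### 4.1. Proof of weak and strong consistency

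Fix $\gamma\in(0,1/4)$ and let $\Gamma_n\to\infty$. Let $c_0$ be the constant of Proposition 4.2 for $\beta=\alpha/2$. Put
$$K_\gamma=\frac3{\gamma\alpha},\qquad \delta=\min\Bigl\{\gamma\alpha,\frac{c_0}{4K_\gamma}\Bigr\}.$$
Identify assignments that differ by a permutation of the labels. For each pair of distinct assignments in $\mathcal F(n,\alpha)$, fix an order $(e,e')$ and label them so that their Hamming distance is $m=L(e,e')$. Their *cells* are the sets $D_{ab}=\{i:e_i=a,\ e_i'=b\}$. We now declare a winner of the pair.

*Distant pairs: $m>\delta n$.* Call a cell large if it has at least $\delta n/k^2$ elements. Each row $a$ contains a large cell. If no column contained two, the large cells would form a permutation and we would have $m\le\delta n$. Hence there are large cells $D_{ab}$ and $D_{a'b}$ with $a\ne a'$.

Apply Proposition 4.1 to the observations in these two cells, with $\Lambda=1+\log k$. The winner is $e$ if equality is rejected, and $e'$ otherwise.

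*Close pairs: $m\le\delta n$.* Cut $[n]$ into consecutive blocks of length $\lfloor\gamma\alpha n/m\rfloor$, the last one possibly shorter. There are at most $K_\gamma m$ blocks. Let $U$ be the union of the blocks that meet $\{i:e_i\ne e_i'\}$. Then $|U|\le\gamma\alpha n$, and for given $m$ there are at most $e^{K_\gamma m}$ possible sets $U$.

Let $D_{ab}\subset U$ be a largest cell with $a\neq b$, so that $|D_{ab}|\ge m/k^2$. Outside $U$ the two assignments agree. Apply Proposition 4.2, at level $(1-\gamma)\Gamma_n$, to the observations outside $U$ with label $a$ (for $P$) and label $b$ (for $Q$). The winner is $e'$ if $\sum_{i\in D_{ab}}f(X_i)>0$, and $e$ otherwise.

*The estimator.* Let $r(e)$ be the largest distance from $e$ to an assignment that beats it, with $r(e)=0$ if there is none. Let $\hat z$ minimize $r$. If $\hat z$ differs from the true assignment $z$, one of the two beats the other. Therefore
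$$L(\hat z,z)\le\max\{r(\hat z),r(z)\}=r(z).$$
It remains to bound $\mathbb E\,r(z)$ for $(z,\mathbf P)\in\Theta_n(\Gamma_n)$.

*Distant competitors.* We have
$$C_{ab}\ge\max\{\Gamma_n,\sqrt{\Gamma_nV_{ab}}\}\gg1+d/\sqrt n.$$
In a distant pair, the two chosen cells thus satisfy the alternative of Proposition 4.1 if $z=e$. They have the same law if $z=e'$. So $z$ loses to some distant competitor with probability at most $k^ne^{-\Lambda n}=e^{-n}$.

*Close competitors.* Removing $U$ leaves at least a fraction $1-\gamma$ of each true cluster. The hypothesis of Proposition 4.2 therefore holds at level $(1-\gamma)\Gamma_n$. Let $\mathcal G$ be the event that its conclusion holds for all $m\le\delta n$, all possible $U$ and all ordered pairs of true clusters. Then
$$\mathbb P(\mathcal G^c)\le k^2n\,e^{K_\gamma\delta n-c_0n}\le e^{-c_0n/2}.$$

A comparison involving $z$ is determined by $U$, an ordered pair of true clusters, and the cell. The observations in the cell all come from one of these two clusters, and they are independent of those outside $U$. By Markov's inequality and (4.1), a cell of size $j$ gives the wrong verdict while $\mathcal G$ holds with probability at most $e^{-j(1-2\gamma)\Gamma_n}$.

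Let $p_m$ be the probability that $\mathcal G$ holds and $z$ loses to a competitor at distance $m\le\delta n$. With $r_n=ne^{-(1-3\gamma)\Gamma_n}$,
$$\begin{aligned}
p_m&\le k^2e^{K_\gamma m}\sum_{m/k^2\le j\le m}\Bigl(\frac{en}j\Bigr)^je^{-j(1-2\gamma)\Gamma_n}\\
&=k^2e^{K_\gamma m}\sum_{m/k^2\le j\le m}\Bigl(\frac{r_n}j\Bigr)^je^{-j(\gamma\Gamma_n-1)}.
\end{aligned}$$
If $m>k^2r_n$, then $j>r_n$ and $(r_n/j)^j\le r_n$. Since $\Gamma_n\to\infty$, it follows that $\sum_{m>k^2r_n}mp_m\le r_n$. We conclude that
$$\sup_{\Theta_n(\Gamma_n)}\mathbb E\,L(\hat z,z)\le(k^2+1)\,ne^{-(1-3\gamma)\Gamma_n}+n\bigl(e^{-n}+e^{-c_0n/2}\bigr).\tag{4.2}$$

As $\gamma$ is arbitrary, (4.2) proves the upper bound in Theorem 3.1.

For $\Gamma_n=(1+\epsilon)\log n$ and small $\gamma$, the right side of (4.2) tends to zero, and it bounds $\mathbb P(L\ne0)$. A diagonal argument gives one estimator that succeeds on $\Theta_n((1+\epsilon_n)\log n)$ for some $\epsilon_n\to0$. The parameter spaces are nested, so this proves the first part of Theorem 3.2. ∎

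### 4.2. Proof of optimality

Fix $\epsilon\in(0,1)$ and a probability vector $\pi$ with $\min_a\pi_a>\alpha$. Let $\Gamma_n\to\infty$ and $\Gamma'=(1+\epsilon)\Gamma_n$.

Choose a set $J$ of $n'=\lceil n/\Gamma_n\rceil$ indices, whose labels will lie in $\{1,2\}$. Fix the labels outside $J$ so that $N_a=(\pi_a+o(1))n$ of them equal $a$. Define $V$ and $C_0>0$ by
$$V=\frac{d^2}{16}\Bigl(\frac1{N_1}+\frac1{N_2}\Bigr),\qquad\frac{C_0^2}{C_0+V}=\Gamma'.$$
For $a\ge3$, let $P_a$ be a fixed law with identity covariance. We place their means so far away that only the pair $\{1,2\}$ matters for membership in $\Theta_n(\Gamma_n)$.

Given a prior on $(z,\mathbf P)$, call $j\in J$ *inverted* if switching the true label $z_j$ strictly increases the posterior probability of the assignment.

**Lemma 4.3.** *There is a prior with the following properties.*

(a) *Its mass outside $\Theta_n(\Gamma_n)$ is $e^{-\omega(\Gamma_n)}$.*

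(b) *Each $j\in J$ is inverted with probability at least $\frac12e^{-(1+\epsilon)\Gamma'}$.*

(c) *If $n'e^{-(1+\epsilon)\Gamma'}\to\infty$, some index is inverted with probability tending to one.*

*Proof.* Suppose first that $V\le\epsilon C_0/2$, so that $C_0\le(1+\epsilon/2)\Gamma'$. Take $P_1=N(\mu,I)$ and $P_2=N(-\mu,I)$ with $|\mu|^2=2C_0$, and independent uniform labels on $J$. Then $C_{12}=C_0$. The indices are inverted independently, each with probability
$$\mathbb P\bigl(N(0,1)>|\mu|\bigr)=e^{-(1+o(1))C_0}.$$
All three claims follow.

Now suppose that $V>\epsilon C_0/2$, and set $\rho=(d/n)^{1/4}\to0$. Then
$$\Gamma'\le C_0\le Kd\rho^4,\qquad C_0^2\le K\Gamma'd\rho^4.\tag{4.3}$$
In particular, $d\to\infty$.

*Step 1: the prior.* Put
$$b_1=\frac{N_2}{N_1+N_2},\qquad b_2=b_1-1,\qquad N_*=N_1b_1^2+N_2b_2^2=\frac{d^2}{16V},$$
$$\lambda_0=\frac{d^2}{16C_0},\qquad\lambda=N_*+\lambda_0.$$
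Note that $N_*\asymp n$, $\lambda_0\ge\epsilon N_*/2$ and $N_*C_0/\lambda=\Gamma'$.

For a symmetric traceless matrix $B$ with $\|B\|\le\rho$, let $P_a=N(0,\Sigma_a)$ with $\Sigma_a=(I-b_aB)^{-1}$, for $a=1,2$. Below, sums over $i$ run over the indices with label 1 or 2. Write
$$s_i=b_{z_i},\qquad Y_i=X_iX_i^\top-\frac{|X_i|^2}dI,\qquad M_z=\sum_is_iY_i,$$
$$A(B)=-\tfrac12\log\det(I-B)=(1+O(\rho))\tfrac14\|B\|_F^2.$$
The likelihood is proportional to $\exp\bigl(\frac12\langle B,M_z\rangle-\sum_iA(s_iB)\bigr)$. We give $(z,B)$ the joint prior density proportional to
$$\mathbf 1\{\|B\|\le\rho\}\exp\Bigl(-\frac\lambda4\|B\|_F^2+\sum_iA(s_iB)-\zeta\sum_{j\in J}s_j\Bigr),$$
where
$$\zeta=(b_1+b_2)\Bigl(\frac{d(d-1)}{4\lambda}+4\Gamma'\Bigr).$$
The terms $A(s_iB)$ cancel in the posterior. Completing the square gives
$$\mathbb P(z\mid X)\propto w(M_z)\exp\Bigl(\frac{\|M_z\|_F^2}{4\lambda}-\zeta\sum_{j\in J}s_j\Bigr),\tag{4.4}$$
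where $w(M)=\mathbb P(\|M/\lambda+G_\lambda\|\le\rho)$. Here $G_\lambda$ has density proportional to $e^{-\lambda\|G\|_F^2/4}$ on the symmetric traceless matrices. The variable $\lambda\|G_\lambda\|_F^2/2$ is chi-square with $(1+o(1))d^2/2$ degrees of freedom. Also $\|G_\lambda\|=O_P(\sqrt{d/\lambda})$, which is $o_P(\rho)$ whenever $\lambda\ge cn$.

Given $z$, the prior density of $B$ is proportional to $\exp(-(1+o(1))\lambda_0\|B\|_F^2/4)$, uniformly on $\{\|B\|\le\rho\}$. Bound this function above and below by the unnormalized densities of $G_{(1\mp o(1))\lambda_0}$. Their integrals differ by a factor $e^{o(d^2)}$, and both laws give the ball probability $1-o(1)$. The chi-square tail bound then shows that, for fixed $\xi>0$,
$$\mathbb P\Bigl(\bigl|\|B\|_F^2-16C_0\bigr|>\xi C_0\ \Big|\ z\Bigr)\le e^{-c(\xi)d^2}.$$
Since $d^2\gg\Gamma_n$, outside an event of probability $e^{-\omega(\Gamma_n)}$ we have
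$$\|B\|_F^2=(16+o(1))C_0.\tag{4.5}$$
On (4.5), formulas (2.1) and (C.2) give $C_{12}=(1+o(1))C_0$. As $V_{12}\le V$, this proves (a).

From now on we condition on $z$ and on a matrix $B$ satisfying (4.5). All estimates are uniform in both.

*Step 2: the contribution of the other observations.* Put
$$\bar B=\frac1\lambda\sum_{i\notin J}s_iY_i,\qquad\bar B_j=\frac1\lambda\sum_{i\in J\setminus\{j\}}s_iY_i.$$
We have $\Sigma_a-I=b_aB+b_a^2B^2\Sigma_a$. Hence $\mathbb EY_i-s_iB$ has operator norm $O(\rho^2)$ and Frobenius norm $O(\rho\|B\|_F)$. For $\tilde Y_i=Y_i-\mathbb EY_i$ and any fixed symmetric $\Delta$, Gaussian moment formulas give
$$\mathbb E\langle\tilde Y_i,\Delta\rangle^2\le K\|\Delta\|_F^2,\qquad\mathbb E\|\tilde Y_i\|_F^2=(1+o(1))d^2,\qquad\mathbb E\|\tilde Y_i\|_F^4\le Kd^4.$$
Thus $\|\sum_{i\notin J}s_i\tilde Y_i\|_F^2$ has mean $(1+o(1))N_*d^2$ and variance $O(nd^4+n^2d^2)$. By (A.1), the centered sums over $i\notin J$ and over $J\setminus\{j\}$ have operator norm $O_P(\sqrt{nd})=o_P(\rho n)$.

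Note that $(16N_*^2C_0+N_*d^2)/\lambda^2=16\Gamma'$. Chebyshev's inequality now shows that, with probability $1-o(1)$,
$$\|\bar B\|\le\frac{(1+o(1))\rho}{1+\epsilon/2},\qquad\|\bar B\|_F^2=(16+o(1))\Gamma',\qquad\langle\bar B,\Sigma_a-I\rangle=(16b_a+o(1))\Gamma'.\tag{4.6}$$
Since $n'=o(n)$, the same moment bounds show that, for each $j$, with probability $1-o(1)$,
$$\|\bar B_j\|=o(\rho),\qquad\|\bar B_j\|_F^2=o(\Gamma'),\qquad\langle\bar B_j,\Sigma_a-I\rangle=o(\Gamma').\tag{4.7}$$
Condition also on a matrix $\bar B$ satisfying (4.6).

*Step 3: the posterior odds.* Let $S_j=\frac12X_j^\top\bar BX_j$ and $R_j=\frac12X_j^\top\bar B_jX_j$. Apart from the factors $w$, the log-odds in (4.4) of label 1 against label 2 at $j$ equal
$$S_j-4(b_1+b_2)\Gamma'+R_j+(b_1+b_2)\frac{\|Y_j\|_F^2-d(d-1)}{4\lambda}.\tag{4.8}$$

Let $a=z_j$. By (4.6), for each fixed real $y$,
$$\log\mathbb Ee^{yS_j}=-\tfrac12\log\det(I-y\bar B\Sigma_a)=(8b_ay+4y^2+o(1))\Gamma'.$$
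So $S_j-4(b_1+b_2)\Gamma'$ has mean $(4+o(1))\Gamma'$ if $a=1$, and $-(4+o(1))\Gamma'$ if $a=2$. Let $E_j$ be the event that it has the wrong sign and absolute value above $\epsilon\Gamma'$. The events $E_j$ are independent. The Gärtner–Ellis theorem gives
$$\mathbb P(E_j)=\exp\Bigl(-\Bigl(\frac{(4+\epsilon)^2}{16}+o(1)\Bigr)\Gamma'\Bigr)\ge e^{-(1+\epsilon)\Gamma'}.$$

We show that the remaining terms are negligible given $E_j$. The matrix $\bar B_j$ is independent of $X_j$. Given a value of it satisfying (4.7), we have $\log\mathbb Ee^{yR_j}=o(\Gamma')$ for each $y$. Hence $R_j=o(\Gamma')$ except with probability $e^{-\omega(\Gamma')}$.

Next, $\|Y_j\|_F^2=(1-1/d)|X_j|^4$, and $\operatorname{tr}\Sigma_a=d+O(C_0)$ because $B$ is traceless. By (A.2), except with probability $2e^{-\Gamma'/\rho}$,
$$\bigl||X_j|^2-d\bigr|\le K\bigl(C_0+\sqrt{d\Gamma'/\rho}\bigr)=o(d).$$
By (4.3) and $\lambda\ge\lambda_0$, the last term of (4.8) is then at most
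$$K\frac{C_0}d\bigl(C_0+\sqrt{d\Gamma'/\rho}\bigr)\le K\rho^{3/2}\Gamma'$$
in absolute value. On the same events, $\|Y_j\|\le2d=o(\rho\lambda)$. Thus $\|M_z/\lambda\|\le(1-c)\rho$ for both values of the label at $j$, and both factors $w$ tend to one.

Consequently $\mathbb P(j\text{ is inverted}\mid E_j)\to1$ uniformly in $j$, which proves (b).

For (c), let $\Sigma_J=\sum_{j\in J}\mathbb P(E_j)\to\infty$. By independence, at least $\Sigma_J/2$ of the events $E_j$ occur with probability tending to one. By Markov's inequality, only $o_P(\Sigma_J)$ of them occur without an inversion. ∎

*Lower bounds in Theorems 3.1 and 3.2.* Given an estimator, permute its labels so that it is closest to a fixed assignment in the support of the prior. That assignment differs from $z$ in at most $n'=o(n)$ places, while a nontrivial relabeling of $z$ changes at least $2\alpha n$ places. Hence, if $L(\hat z,z)\le\alpha n/4$, the Hamming distance between $\hat z$ and $z$ equals $L(\hat z,z)$. In every case it is at most $4L(\hat z,z)/\alpha$.

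The Bayes rule for $z_j$ given the data and all other labels errs whenever $j$ is inverted. So $\mathbb P(\hat z_j\ne z_j)\ge\mathbb P(j\text{ is inverted})$, and Lemma 4.3 gives
$$\mathcal R_n(\Gamma_n)\ge\frac\alpha{8\Gamma_n}e^{-(1+\epsilon)^2\Gamma_n}-e^{-\omega(\Gamma_n)}.$$
Letting $\epsilon\to0$ completes the proof of the rate in Theorem 3.1.

Suppose that $\Gamma_n$ is bounded and $\mathcal R_n(\Gamma_n)\to0$ along a subsequence. Choose $\tilde\Gamma_n\to\infty$ so slowly that $\mathcal R_n(\Gamma_n)\le e^{-2\tilde\Gamma_n}$ along it. Since $\mathcal R_n(\tilde\Gamma_n)\le\mathcal R_n(\Gamma_n)$, this contradicts the bound just proved.

Finally, let $\Gamma_n=(1-\epsilon_0)\log n$ with $\epsilon_0\in(0,1)$, and take $\epsilon$ small enough for Lemma 4.3(c) to apply. The posterior mode maximizes the probability of exact recovery, and it is wrong if some index is inverted. Together with (a), this proves the second part of Theorem 3.2. ∎

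*Proof of Proposition 3.5.* Let $N=\lceil\alpha n\rceil$. Give clusters $3,\dots,k$ fixed sets of $N$ indices and fixed remote laws. Let cluster 2 be a uniformly random $N$-subset of the remaining indices, which leaves at least $2^N$ possible assignments.

Take $P_1=N(0,I)$ and $P_2=N(0,I-\vartheta vv^\top)$, with $v$ uniform on the unit sphere. By (2.1), $C_{12}\to\infty$ as $\vartheta\uparrow1$. So the parameters lie in $\Theta_n(\Gamma_n)$ for a suitable $\vartheta<1$.

Given $z$, consider the likelihood ratio of the data relative to the model with $P_2=P_1$. If $v'$ is an independent copy of $v$, its second moment is
$$\mathbb E\bigl(1-\vartheta^2\langle v,v'\rangle^2\bigr)^{-N/2}\le\frac{\mathrm B(\frac12,\frac{d-1-N}2)}{\mathrm B(\frac12,\frac{d-1}2)}\le K\sqrt n,$$
where $\mathrm B$ is the beta function. The mutual information between $z$ and the data is therefore $O(\log n)$.

For a small fixed $\delta>0$, an $L$-ball of radius $\delta n$ contains at most $2^{N/2}$ assignments. Fano's inequality gives $\mathbb P(L(\hat z,z)\le\delta n)\to0$ for every estimator. ∎

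## 5. Discussion

For $d=o(n)$, the single quantity $\Gamma$ determines weak consistency, the optimal error exponent and the exact recovery threshold of the general Gaussian mixture. The upper bounds apply to every mixture. The lower bounds are minimax statements, and mixtures with additional structure, such as a common covariance, can be easier. In high dimension, our least favorable clusters have equal means and covariances that differ slightly in many directions.

Three questions are not settled here. The first is the sharp constant when $d$ is proportional to $n$ and smaller than $\alpha n$, the range between Theorem 3.2 and Proposition 3.5. The second is the case of a growing number of clusters. The third is computational: our estimator takes exponential time. Davis, Díaz and Wang (2021) conjecture a gap between statistical and computational limits for $n\ll d^2$, even with a common covariance.

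## Appendix A. Concentration results for weak consistency

We use four standard facts.

First, an $l$-Lipschitz function of a standard Gaussian vector lies within $lx$ of its mean with probability at least $1-2e^{-x^2/2}$.

Second, if $Z$ is an $N\times d$ standard Gaussian matrix, then with probability at least $1-2e^{-x^2/2}$ its singular values lie in
$$[\sqrt N-\sqrt d-x,\ \sqrt N+\sqrt d+x]\tag{A.1}$$
(Davidson and Szarek, 2001).

Third, if $d\le N/2$ and $R\ge2e$, its smallest singular value is below $\sqrt N/R$ with probability at most $(2e/R)^{N/2}$. This follows from Chen and Dongarra (2005, Lemma 4.1).

Fourth, for a symmetric matrix $B$ and a standard Gaussian vector $g$, with probability at least $1-2e^{-x}$,
$$|g^\top Bg-\operatorname{tr}B|\le2\|B\|_F\sqrt x+2\|B\|x\tag{A.2}$$
(Boucheron, Lugosi and Massart, 2013, Example 2.12).

*Proof of Proposition 4.1.* From each sample take three disjoint parts of size $N+1=\lfloor\beta n/3\rfloor$. Let $S_0,S_1,S_2$ and $S_0',S_1',S_2'$ be their unbiased sample covariances. Let $\bar X$ and $\bar X'$ be the means of the first parts.

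By the facts above, there is $R=R(\beta,\Lambda)\ge1$ such that the following holds with probability at least $1-e^{-2\Lambda n}$. The matrices $S_0$ and $S_0'$ are within a factor $R$ of $\Sigma_P$ and $\Sigma_Q$ in the semidefinite order, and $\bar X,\bar X'$ are within Mahalanobis distance $R$ of $\mu_P,\mu_Q$. We work on this event, in coordinates where $S_0=I$.

The test rejects if $S_0'$ has an eigenvalue outside $[R^{-2},R^2]$ or if $|\bar X-\bar X'|>2R^2$. Neither happens when $P=Q$. If neither happens, then the eigenvalues of $\Sigma_P$ and $\Sigma_Q$ lie in $[R^{-3},R^3]$, and $|\mu_P-\mu_Q|\le K$. With $E=\Sigma_P-\Sigma_Q$, it follows that
$$C(P,Q)\le\mathrm{KL}(P\|Q)\le K(1+\|E\|_F^2).\tag{A.3}$$

In that case, compute $T=\langle S_1-S_1',S_2-S_2'\rangle$ and write $S_i-S_i'=E+W_i$. Condition on the first parts. For fixed symmetric $\Delta$, (A.2) gives $|\langle W_i,\Delta\rangle|\le K\|\Delta\|_F$ except with probability $e^{-2\Lambda n}$.

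With the same exceptional probability, $\|W_1\|_F\le K(1+d/\sqrt n)$. To see this, let $s_j$ be the singular values of $Z/\sqrt N$. Then
$$\|Z^\top Z/N-I\|_F\le(1+\max_js_j)\Bigl(\sum_j(s_j-1)^2\Bigr)^{1/2}.$$
The first factor is controlled by (A.1). The second is $N^{-1/2}$-Lipschitz in $Z$. Its mean is at most $\sqrt{d(d+1)/N}$, because $|s-1|\le|s^2-1|$.

Now $T=\|E\|_F^2+\langle E,W_1\rangle+\langle E+W_1,W_2\rangle$, and $W_2$ is independent of $W_1$. Except with probability $3e^{-2\Lambda n}$, we therefore have
$$\bigl|T-\|E\|_F^2\bigr|\le K_1\bigl(\|E\|_F+1+d/\sqrt n\bigr).$$
Reject also if $T>K_1(1+d/\sqrt n)$. This does not happen when $P=Q$. By (A.3), it does happen under the alternative if $K_0$ is large enough. ∎

## Appendix B. Concentration results for strong consistency

We use the notation of Proposition 4.2 and write $C_t=C_t(P,Q)$. In this appendix, $K$ depends only on $\beta$.

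By affine equivariance, we may assume that $P=N(0,I)$ and that $\Sigma_Q$ is diagonal. For $A\in\{P,Q\}$, let $y_A=\Sigma_A^{-1/2}(x-\mu_A)$. In these coordinates, write the fitted law as $N(h_A,(I+H_A)^{-1})$. Its divergence from the true law is
$$D_A=\mathrm{KL}(A\|\hat A)=\tfrac12\bigl[\operatorname{tr}H_A-\log\det(I+H_A)+h_A^\top(I+H_A)h_A\bigr].$$

**Lemma B.1.** *Fix $\eta\in(0,1/2)$ and deterministic symmetric matrices $\Delta_P,\Delta_Q$. With probability at least $1-e^{-c(\beta,\eta)n}$, the following hold for $A=P,Q$:*

(a) $\|H_A\|\le\eta$ *and* $|h_A|\le\eta$;

(b) $|\langle H_A,\Delta_A\rangle|\le\|\Delta_A\|_F$;

(c) $\|H_A\|_F\le K(1+\sqrt V)$ *and* $\|H_P-H_Q\|_F\le4(1+\eta)\sqrt V+1$;

(d) $|D_A-\bar D_{N_A}|\le K(1+\sqrt V)$.

*Proof.* Drop the index $A$ and put $\nu=N-d-2$. Then $h\sim N(0,I/N)$ and $I+H=\nu(Z^\top Z)^{-1}$, where $Z$ is an $(N-1)\times d$ standard Gaussian matrix. So (a) follows from (A.1) and (A.2).

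The inverse Wishart moment formulas (von Rosen, 1988) give
$$\mathbb EH=0,\qquad\mathbb E\|H\|_F^2=\frac{d(\nu(d+1)+2)}{(\nu+1)(\nu-2)}=(1+o(1))\frac{d(d+1)}N.$$
Define $\tilde H$ like $H$, after clipping the singular values of $Z/\sqrt\nu$ to $[1/2,2]$. Then $\tilde H=H$ except with probability $e^{-cn}$. By Cauchy–Schwarz, $\mathbb E\|\tilde H-H\|_F=o(1)$.

A Lipschitz real function acts on symmetric matrices with the same Lipschitz constant in Frobenius norm. Applying this to the symmetric dilation of $Z$ shows that $Z\mapsto\tilde H$ is $Kn^{-1/2}$-Lipschitz. By independence,
$$\mathbb E\|H_P-H_Q\|_F^2=(16+o(1))V+o(1).$$
Gaussian concentration now gives (b) and (c).

For (d), let $\psi(x)=\sqrt{x-\log(1+x)}$, which is Lipschitz on $[-3/4,3]$. The variable $\|\psi(\tilde H)\|_F$ has mean at most $K(1+\sqrt V)$, and it is within 1 of that mean except with probability $e^{-cn}$. On (a), we have $D=\frac12\|\psi(\tilde H)\|_F^2+O(1)$. Thus $D$ lies, except with probability $e^{-cn}$, in a fixed interval of length $K(1+\sqrt V)$. That interval must contain its median. ∎

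The next result is the Chernoff bound for the plug-in ratio (2.2). Estimating the parameters contributes the term $4Vt^2$.

**Theorem B.2.** *Fix $\epsilon,\xi\in(0,1/2)$. There are $c,K_*>0$, depending on $\beta,\epsilon,\xi$, such that for each deterministic $t\in(0,1-\epsilon]$, with probability at least $1-e^{-cn}$,*
$$\log\int e^{t\hat\ell}\,dP\le-(1-\xi)C_t+4(1+\xi)Vt^2+K_*(1+t\sqrt V).$$

*Proof.* Let $R$ be the Gaussian law with density $e^{C_t}p^{1-t}q^t$. Put $g_A=(I+H_A)h_A$ and
$$\delta_A=\log\frac{d\hat A}{dA}=-\tfrac12(y_A^\top H_Ay_A-\operatorname{tr}H_A)+g_A^\top y_A-D_A.$$
Then
$$\int e^{t\hat\ell}\,dP=e^{-C_t}\,\mathbb E_Re^{W},\qquad W=t\bigl(\delta_Q+\bar D_{N_Q}-\delta_P-\bar D_{N_P}\bigr).\tag{B.1}$$

*The tilted law.* Under $R$ we can write $y_A=m_A+G_A^{1/2}g$, with the same standard Gaussian vector $g$ for $A=P$ and $A=Q$. The matrices $G_A$ are diagonal and satisfy $(1-t)G_P+tG_Q=I$. Moreover,
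$$C_t=(1-t)\mathrm{KL}(R\|P)+t\,\mathrm{KL}(R\|Q).$$
Hence, for both values of $A$, we have $t\|G_A\|\le1/\epsilon$ and
$$t\,\mathrm{KL}(R\|A)=\frac t2\Bigl[\sum_j(G_{A,j}-1-\log G_{A,j})+|m_A|^2\Bigr]\le\frac{C_t}\epsilon.$$

Fix a small $\tau>0$ and let $J_A=\{j:|G_{A,j}-1|>\tau\}$. Let $\Delta_A$ be $G_A-I$ with the entries in $J_A$ set to zero. The function $x-1-\log x$ is at least $\tau^2(x+1)/K$ when $|x-1|>\tau$, and at least $(x-1)^2/K$ otherwise. Therefore
$$t\sum_{j\in J_A}(G_{A,j}+1)\le\frac{KC_t}{\epsilon\tau^2},\qquad t\bigl(\|\Delta_A\|_F^2+|m_A|^2\bigr)\le\frac{KC_t}\epsilon.\tag{B.2}$$
We work on the event of Lemma B.1, with these $\Delta_A$ and with $\eta=\tau^3$.

*The mean of $W$.* We have
$$\mathbb E_R\delta_A=-\tfrac12\langle H_A,G_A-I\rangle-\tfrac12m_A^\top H_Am_A+g_A^\top m_A-D_A.$$
Use part (b) of the lemma for the diagonal entries outside $J_A$. Use part (a) for the entries in $J_A$ and the terms containing $m_A$, and part (d) for $D_A$. With (B.2), this gives
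$$|\mathbb E_RW|\le K\sqrt{C_t/\epsilon}+K\tau C_t/\epsilon+K(1+t\sqrt V).\tag{B.3}$$

*The fluctuations of $W$.* Write
$$W-\mathbb E_RW=\tfrac12(g^\top Bg-\operatorname{tr}B)+l^\top g,$$
where $B=t(B_P-B_Q)$, $B_A=G_A^{1/2}H_AG_A^{1/2}$ and
$$l=tG_Q^{1/2}(g_Q-H_Qm_Q)-tG_P^{1/2}(g_P-H_Pm_P).$$
Then
$$\|B\|\le2\eta/\epsilon,\qquad|l|^2\le K\eta^2(1+C_t)/\epsilon^2.\tag{B.4}$$

The $(i,j)$ entry of $B_A-H_A$ is $(\sqrt{G_{A,i}G_{A,j}}-1)(H_A)_{ij}$. If $i,j\notin J_A$, its absolute value is at most $\tau|(H_A)_{ij}|$. Each row of $H_A$ has norm at most $\eta$, so the squares of the other entries sum to at most
$$2\eta^2\sum_{j\in J_A}\bigl(G_{A,j}\|G_A\|+1\bigr).$$
By (B.2),
$$t\|B_A-H_A\|_F\le t\tau\|H_A\|_F+K\tau^2\sqrt{C_t}/\epsilon.$$
Part (c) of the lemma now gives
$$\|B\|_F\le4(1+K\tau)t\sqrt V+K+K\tau^2\sqrt{C_t}/\epsilon.\tag{B.5}$$

Finally, for $\|B\|\le1/2$,
$$\begin{aligned}
\log\mathbb E_Re^{W-\mathbb E_RW}&=-\tfrac12\bigl[\log\det(I-B)+\operatorname{tr}B\bigr]+\tfrac12l^\top(I-B)^{-1}l\\
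&\le\tfrac14(1+2\|B\|)\|B\|_F^2+|l|^2.
\end{aligned}$$
Insert (B.3)–(B.5) into (B.1). Use $(a+b)^2\le(1+\xi/3)a^2+(1+3/\xi)b^2$ and $K\sqrt{C_t/\epsilon}\le\xi C_t/2+K_*$. Choosing $\tau$ small in terms of $\beta,\epsilon,\xi$ proves the theorem. ∎

*Proof of Proposition 4.2.* Choose $\epsilon\le\gamma/20$ with $1/\epsilon$ an even integer. Define $C_0>0$ by $C_0^2/(C_0+V)=\Gamma_n$, so that $C(P,Q)\ge C_0\ge\Gamma_n$. Put
$$\bar C=(1-6\epsilon)C_0,\qquad\kappa=\frac{\bar C}{\bar C+V},\qquad\bar\Gamma=\kappa\bar C\ge(1-6\epsilon)^2\Gamma_n.$$

*Step 1: an observable lower bound for the Chernoff curve.* Fix a small $\tau>0$ and assume Lemma B.1(a) with $\eta=\tau^2$. Let $\hat x_j$ and $\hat M$ be the quantities in (2.1) for $(\hat P,\hat Q)$. By the min-max principle, $|\hat x_j-x_j|\le3\eta$.

The matrix $(1-t)\Sigma_Q+t\Sigma_P$ dominates both $(1-t)\Sigma_Q$ and $t\Sigma_P$, and it is estimated within a factor $1\pm2\eta$. The triangle inequality therefore gives $|\sqrt{\hat M}-\sqrt M|\le K\eta(\sqrt M+1)$, and hence $|\hat M-M|\le K\eta(M+1)$.

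Put
$$\hat F(t)=\sum_{j:|\hat x_j|>\tau}\varphi(\hat x_j,t)+\hat M(t),\qquad b=\frac14\sum_{j:|\hat x_j|\le\tau}x_j^2.$$
By (C.1) and (C.2),
$$|\hat F(t)+bt(1-t)-C_t|\le K\tau(C_t+1)\quad\text{for all }t\in(0,1).\tag{B.6}$$
Take $\tau$ so that $K\tau\le\epsilon/2$.

The number $b$ is not observable. Let $\hat b\ge0$ be the least number for which $\tilde F(t)=\hat F(t)+\hat bt(1-t)$ has maximum at least $(1-\epsilon)C_0$. By (B.6), $b$ has this property, so $\hat b\le b$. Applying (B.6) again gives $C_t\ge(1-\epsilon)\tilde F(t)-1$.

By Lemma 2.1(i), $\tilde F\in\mathcal K$. Let $\tilde u$ be its maximizer. Round $\tilde u$ toward $1/2$ to a multiple $u$ of $\epsilon$. Then $u\in[\epsilon,1-\epsilon]$ and $\Psi_{\tilde u}\ge(1-2\epsilon)^2\Psi_u$. Lemma 2.1(ii) yields
$$C_t\ge\bar C\,\Psi_u(t)-1\quad\text{for all }t\in(0,1).\tag{B.7}$$

*Step 2: the cut-off.* Set
$$t=\kappa u,\qquad s=\kappa(1-u),\qquad\theta=\frac{\bar\Gamma-\bar C\Psi_u(t)}t+4Vt,\qquad f=\hat\ell-\theta.$$
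We claim that
$$-t\theta-\bar C\Psi_u(t)+4Vt^2=-\bar\Gamma,\qquad s\theta-\bar C\Psi_u(1-s)+4Vs^2\le-\bar\Gamma.\tag{B.8}$$
The first relation is the definition of $\theta$. For the second, divide its left side by $s$ and use $\kappa V=(1-\kappa)\bar C$ and Lemma 2.1(iii). Since $4\le1/(u(1-u))$, the result is at most
$$\frac{\bar C}u+4(1-\kappa)\bar C-\frac{(2-\kappa)\bar C}{u(1-u)}\le\frac{\bar C}u-\frac{\bar C}{u(1-u)}=-\frac{\bar\Gamma}s.$$

*Step 3: conclusion.* The numbers $t$ and $s$ are at most $1-\epsilon$, and they range over a deterministic set of fewer than $1/\epsilon$ values. Apply Theorem B.2 to all these values with $\xi=\epsilon^2$. Apply it also with $P$ and $Q$ exchanged, which changes $\hat\ell$ to $-\hat\ell$ and $C_s$ to $C_{1-s}$.

We have $\bar C\Psi_u(t)\le\bar Ct/u^2\le\bar\Gamma/\epsilon$, and likewise $\bar C\Psi_u(1-s)\le\bar\Gamma/\epsilon$. Also $Vt^2\le\bar\Gamma$ and $Vs^2\le\bar\Gamma$. By (B.7) and (B.8), the logarithms of both integrals in (4.1) are at most
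$$-\bar\Gamma+(\epsilon+4\epsilon^2)\bar\Gamma+1+K_*\bigl(1+\sqrt{\bar\Gamma}\bigr)\le-(1-2\epsilon)\bar\Gamma\le-(1-\gamma)\Gamma_n.\qquad∎$$

## Appendix C. General auxiliary results

The function $2\varphi(\cdot,t)$ is the cumulant generating function of $t-Y$, where $Y$ is Bernoulli with mean $t$. Its second derivative $v$ satisfies $v(0)=t(1-t)$ and $|v'|\le v$. Since $2\varphi(x,t)=x^2\int_0^1(1-y)v(yx)\,dy$, for nonzero $x,x'$ and all $t\in(0,1)$ we obtain
$$e^{-|x-x'|}\le\frac{\varphi(x',t)/x'^2}{\varphi(x,t)/x^2}\le e^{|x-x'|}\tag{C.1}$$
and
$$e^{-|x|}\le\frac{\varphi(x,t)}{x^2t(1-t)/4}\le e^{|x|}.\tag{C.2}$$

*Proof of Lemma 2.1.* (i) For $a,b>0$, the function
$$\frac{t(1-t)}{(1-t)a+tb}=\Bigl(\frac at+\frac b{1-t}\Bigr)^{-1}$$
lies in $\mathcal K$. This covers $t(1-t)$ and, after simultaneous diagonalization, $M$. For $\lambda=e^x$, the identity $\log y=\int_0^\infty(\frac1{1+r}-\frac1{y+r})\,dr$ gives
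$$\begin{aligned}
2\varphi(x,t)&=\log((1-t)\lambda+t)-(1-t)\log\lambda\\
&=\int_0^\infty\frac{(\lambda-1)^2}{(\lambda+r)(1+r)}\Bigl(\frac{\lambda+r}t+\frac{1+r}{1-t}\Bigr)^{-1}dr.
\end{aligned}$$
So $\varphi(x,\cdot)\in\mathcal K$.

(ii) By dominated convergence, $F$ tends to zero at both endpoints. It therefore has an interior maximizer $u$. Let $D_y(t)=y/t+(1-y)/(1-t)$, and let $\mathbb E'$ denote expectation under the probability measure $\nu(dy)/(F(u)D_y(u))$. Put
$$a=\mathbb E'\frac y{D_y(u)},\qquad b=\mathbb E'\frac{1-y}{D_y(u)}.$$
Jensen's inequality gives
$$\frac{F(t)}{F(u)}=\mathbb E'\frac{D_y(u)}{D_y(t)}\ge\Bigl(\frac at+\frac b{1-t}\Bigr)^{-1}.$$
By definition, $a/u+b/(1-u)=1$. The equation $F'(u)=0$ reads $a/u^2=b/(1-u)^2$. Hence $a=u^2$ and $b=(1-u)^2$.

(iii) Put $v=1-u$ and $w=(1-\kappa)u+\kappa v\in(0,1)$. Direct substitution gives
$$\frac{\Psi_u(t)}t=\frac1u+\frac{(1-\kappa)v}{uw},\qquad\frac{\Psi_u(1-s)}s=\frac1v+\frac{(1-\kappa)u}{v(1-w)}.$$
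By Cauchy–Schwarz,
$$\frac{v/u}w+\frac{u/v}{1-w}\ge\Bigl(\sqrt{v/u}+\sqrt{u/v}\Bigr)^2=\frac1{uv}.$$
Since $1/u+1/v=1/(uv)$, the claim follows. ∎
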